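\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sqr}{\mathrm{sq}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\WO}{\mathrm{WO}(\omega^\omega)}

\begin{document}

\title[The Ackermannian content of products of projections]{The Ackermannian computational content of unrestricted products of projections and resolvents}
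\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logical metatheorems of proof mining guarantee computable and highly uniform bounds for large parts of monotone operator theory. They allow these bounds to outgrow every primitive recursive function, but the bounds found in practice almost never do, a phenomenon known as proof-theoretic tameness. We show that a classical convergence theorem is not tame. It is the theorem of Amemiya and Ando (1965) that products of $k$ orthogonal projections on a Hilbert space, taken in any order, converge weakly. We give an explicit uniform rate of metastability for such products, and more generally for products of resolvents of maximally monotone linear relations. For projections we prove a lower bound of the same level: with a quadratic counterfunction, the optimal rate lies at level $\lceil k/2\rceil$ of the fast-growing hierarchy. Thus no uniform rate is elementary for five projections, and none is primitive recursive as $k$ varies. Moreover, the weak Cauchy property of these products is equivalent over $\WKL$ to the well-foundedness of $\omega^\omega$.
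\end{abstract}

\maketitle

\noindent
{\bf Keywords:} Proof mining; Metastability; Proof-theoretic tameness; Resolvents; Products of projections; Reverse mathematics.\\
{\bf MSC2020 Classification:} 03F10, 03F35, 03D20, 47H05, 47H09

\section{Introduction}

\subsection{Motivation and main results}

How large can the bounds hidden in an ordinary convergence theorem be? \emph{Proof mining} \cite{Koh2008} gives one half of an answer. Its logical metatheorems turn noneffective proofs into computable bounds that do not depend on the underlying space, and Pischke \cite{Pis2022} has established such metatheorems for accretive and monotone set-valued operators and their resolvents. The resulting bounds are bar recursive in general, and primitive recursive in the sense of G\"odel if dependent choice is not used. Both classes reach far beyond the ordinary primitive recursive functions. The other half of the question is whether the theorems of the area ever need this room. We show that they do.

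\smallskip

Let $A_1,\dots,A_k$ be maximally monotone operators with linear graphs on a Hilbert space, let $r:\N\to\{1,\dots,k\}$ be arbitrary, and consider the proximal point iteration
\[
x_{n+1}=(Id+A_{r(n)})^{-1}x_n.
\]
For normal cone operators of closed subspaces, this is the method of successive orthogonal projections in unrestricted order. Amemiya and Ando \cite{AA1965} proved that $(x_n)$ always converges weakly.

The finitary content of this theorem is already visible in the following special case. Take $k$ subspaces of a Euclidean space, unit vectors $x_0,w$ and any order of projection. Call $m$ \emph{stable} if $\ip{x_s}{w}$ varies by at most $1$ for $m\leq s\leq m^2$. Let $\Omega_k(n)$ be the best bound on the first stable $m\geq n$ that is valid for all these data and in all dimensions. Put $F_0(n)=n+1$ and $F_{j+1}(n)=F_j^{(n)}(n)$, where the superscript denotes iteration. We prove that for every $k\geq3$ there is a constant $C_k$ such that
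\begin{equation}\label{eq:intro}
F_{\lceil k/2\rceil}\big(\lfloor\log_2\log_2n\rfloor\big)\;\leq\;\Omega_k(n)\;\leq\;F_{\lceil k/2\rceil}^{(C_k)}(n)
\qquad\text{for all large }n.
\end{equation}
So five subspaces force growth of tower type, every two further subspaces add exactly one level of the hierarchy, and $k\mapsto\Omega_k(k)$ eventually dominates every primitive recursive function. Theorem \ref{thm:main} gives such estimates for general counterfunctions, together with an upper bound for arbitrary linear resolvents.

The lower bound concerns the theorem itself, so no new proof and no better extraction method can avoid it. Theorem \ref{thm:rm} expresses this in logical terms: over $\WKL$, the mere weak Cauchy property of products of projections is equivalent to the well-foundedness of $\omega^\omega$. This is also the strength of Hilbert's basis theorem \cite{Sim1988}.

\subsection{Earlier work on tameness and on products of projections}

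Since the metatheorems for abstract spaces were introduced in \cite{GeK2008,Koh2005}, many convergence theorems have been equipped with rates of metastability in the sense of Tao \cite{Tao2008}. Nearly all of these rates are primitive recursive in the sense of Kleene, and many of them just iterate the counterfunction a bounded number of times (see \cite{KS2014}). This often remains so when the proof uses weak compactness \cite{FLP2019}, as for Dykstra's cyclic projection method \cite{Pin2023}. Kohlenbach \cite{Koh2020} calls this phenomenon \emph{proof-theoretic tameness}.

Higher type recursion does occur in the rates extracted for Baillon's ergodic theorem \cite{Koh2012} and for Reich's theorem on resolvents \cite{KS2021}. These, however, are upper bounds read off from particular proofs, and Kohlenbach and Sipo\c{s} \cite{KS2021} explicitly leave open whether their use of the fragment $T_1$ of G\"odel's $T$ is necessary. To the best of our knowledge, the Amemiya--Ando theorem is the first convergence theorem from the literature of analysis that is shown to have a computable uniform rate of metastability but no primitive recursive one.

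\smallskip

On the analytic side, norm convergence and quantitative estimates for unrestricted products are known under regularity assumptions on the subspaces \cite{Bau1995,GT2023}. Without such assumptions, an ultraproduct argument as in \cite{AI2013} shows that a uniform rate of metastability for the weak convergence exists, but it does not reveal the size of that rate. Norm convergence can fail, as Paszkiewicz \cite{Pas2012} showed for five subspaces and Kopeck\'a and M\"uller \cite{KM2014} for three (see also \cite{KP2017}). These counterexamples are the work closest to our lower bound. We take from them the idea of walking along a sphere in small steps, after perturbing the points in independent directions, and the simulation of a chain of subspaces by two projections (Lemma \ref{lem:chain}). Their orbits escape into ever new directions and tend weakly to zero. Our orbits have to oscillate in one fixed direction, which they cannot do forever, and the problem is to make this last as long as possible.

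\subsection{Why two subspaces add one level}

The lower bound (Section \ref{sec:lower}) rests on the following device. Suppose that a coordinate $\xi$ is to be moved, and that each of $q$ auxiliary coordinates $\xi_1,\dots,\xi_q$ can be moved freely during a period of its own. For small $\eta$, consider the hyperplanes $\sum_l\xi_l=0$ and $\sum_l\xi_l=\eta\xi$. One free coordinate is enough to stay inside either of them, and while we stay there, the projection onto that hyperplane lets us also move along its normal. The two normals differ by a vector in the direction of $\xi$. Hence $\xi$ can be moved during all $q$ periods, and two further subspaces have replaced a growth function by its $q$-fold iterate.

The upper bound (Section \ref{sec:upper}) proceeds, like the original proof in \cite{AA1965}, by induction on the number of operators. We can remove two operators at a time because, in a shortest interval on which all operators occur, both the first and the last operator occur only once. Section \ref{sec:prelim} collects the preliminaries and Section \ref{sec:main} derives the main theorems.

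\section{Unrestricted products in Hilbert spaces}\label{sec:prelim}

All Hilbert spaces are real, and $P_L$ is the orthogonal projection onto a closed subspace $L$. Intervals of indices are intervals of natural numbers.

\subsection{Properties of linear resolvents and projections}

By Minty's theorem (see \cite{BC2017}), the resolvents of maximally monotone operators with linear graph are exactly the linear firmly nonexpansive maps, i.e. the linear maps $T$ with
\begin{equation}\label{eq:fne}
\norm{x-Tx}^2\leq\norm{x}^2-\norm{Tx}^2\quad\text{for all }x.
\end{equation}
We call them \emph{linear resolvents}. Orthogonal projections satisfy \eqref{eq:fne} with equality.

\begin{definition}
An \emph{orbit} of linear resolvents $T_1,\dots,T_k$ is a sequence with $\norm{x_0}\leq1$ and $x_{n+1}=T_{r(n)}x_n$ for some $r:\N\to\{1,\dots,k\}$. For $s\leq t$, we write $r[s,t):=\{r(n)\mid s\leq n<t\}$.
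\end{definition}

\begin{lemma}\label{lem:positive}
Let $C$ be self-adjoint with $0\leq C\leq Id$. For all $w$ and all $N\leq N'$:
\begin{enumerate}
\item $\lVert C^Nw-C^{N'}w\rVert^2\leq\lVert C^Nw\rVert^2-\lVert C^{N'}w\rVert^2$,
\item $\ip{(Id-C)C^Nw}{C^Nw}\leq\norm{w}^2/(2N+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence $\gamma_n:=\ip{C^nw}{w}$ is nonnegative and bounded. It is convex, since
\[
\gamma_n-2\gamma_{n+1}+\gamma_{n+2}=\ip{C^n(Id-C)w}{(Id-C)w}\geq0.
\]
Hence the differences $\gamma_n-\gamma_{n+1}$ are nonnegative and nonincreasing. Item (1) says that $\gamma_{N+N'}\geq\gamma_{2N'}$, and item (2) that $\gamma_{2N}-\gamma_{2N+1}\leq\gamma_0/(2N+1)$.
\end{proof}

\begin{lemma}[essentially \cite{KR2004}]\label{lem:two}
If $(x_n)$ is an orbit of orthogonal projections and $|r[s,t)|\leq2$, then
\[
\norm{x_s-x_t}^2\leq2\big(\norm{x_s}^2-\norm{x_t}^2\big).
\]
\end{lemma}
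\begin{proof}
Let $s<t$. We show $\ip{x_a}{x_b}\geq\norm{x_b}^2$ for $s<a\leq b\leq t$ by induction on $b-a$. If $a<b$, then two of the values $r(a-1),r(a),r(b-1)$ coincide. If $r(a)$ equals one of the other two, then $\ip{x_a}{x_b}=\ip{x_{a+1}}{x_b}$. If $r(a-1)=r(b-1)$, then $\ip{x_a}{x_b}=\ip{x_a}{x_{b-1}}$. As the norms are nonincreasing, the claim follows in both cases. Thus $\norm{x_{s+1}-x_t}^2\leq\norm{x_{s+1}}^2-\norm{x_t}^2$, and it remains to apply \eqref{eq:fne} to the first step.
\end{proof}

Estimates of the following kind for cyclic products can be found in \cite{RZ2022}.

\begin{lemma}\label{lem:cyclic}
Let $Q_1,\dots,Q_s$ be orthogonal projections and $C:=Q_1\cdots Q_sQ_s\cdots Q_1$. If $Q_b\psi=0$ for some $b$, then $\lVert C^N\psi\rVert\leq\sqrt{s/N}\norm{\psi}$ for all $N\geq1$.
\end{lemma}
\begin{proof}
For any $x$, the triangle inequality, the Cauchy--Schwarz inequality and \eqref{eq:fne} give
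\[
\norm{x-Q_bx}^2\leq\norm{x-Q_b\cdots Q_1x}^2\leq s\big(\norm{x}^2-\norm{Q_s\cdots Q_1x}^2\big)=s\ip{(Id-C)x}{x}.
\]
So $\lVert(Id-Q_b)C^N\rVert^2\leq s/N$ by Lemma \ref{lem:positive}, (2). Now take adjoints.
\end{proof}

\begin{lemma}[essentially \cite{KM2014,Pas2012}]\label{lem:chain}
Let $V=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_t$ be Euclidean spaces, let $1\leq R_1\leq\dots\leq R_t$ be integers and put $s_l:=(R_1\cdots R_l)^2$. Identify $V$ with $V\oplus0$. Then there is an orthogonal projection $P$ on $V\oplus V$ with
\[
\norm{(P_VP)^{s_l}x-P_{Y_l}x}\leq\norm{x}/R_l\quad\text{for all }x\in V\text{ and }1\leq l\leq t.
\]
\end{lemma}
\begin{proof}
Put $\lambda_l:=R_l/s_l$, so that $\lambda_{l+1}=1/(R_{l+1}s_l)\leq\lambda_l$. Let $B$ act as $e^{-\lambda_l}$ on $Y_{l-1}\ominus Y_l$ and as the identity on $Y_t$. The eigenvalues of $B^{s_l}$ are at most $e^{-R_l}\leq1/R_l$ on $V\ominus Y_l$, and they lie between $e^{-1/R_l}\geq1-1/R_l$ and $1$ on $Y_l$. The orthogonal projection
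\[
P:=\begin{pmatrix}B&\sqrt{B-B^2}\\ \sqrt{B-B^2}&Id-B\end{pmatrix}
\]
satisfies $P_VPx=Bx$ for $x\in V$.
\end{proof}

\subsection{Metastability and hierarchies of functions}\label{sec:meta}

\begin{definition}
A \emph{window function} is a nondecreasing $h:\N\to\N$ with $h(m)\geq\sqr(m):=m^2$. Given an orbit and a vector $w$, we call $m$ \emph{$(\eps,h)$-stable} if
\[
\forall s,t\in[m,h(m)]\left(|\ip{x_s-x_t}{w}|\leq\eps\right).
\]
By $\Omega_k(\eps,h,n)$ we denote the least $N$ such that $[n,N]$ contains an $(\eps,h)$-stable number for every orbit of $k$ orthogonal projections on any Hilbert space and every $w$ with $\norm{w}\leq1$.
\end{definition}

This quantity is nondecreasing in $k$ and $n$. It is a normalization of the optimal rate of metastability. Indeed, a \emph{uniform rate of metastability} in the usual sense is a bound $\Phi(k,\eps,g)$, valid for all such orbits and vectors, on some $m$ for which $\ip{x_s}{w}$ varies by at most $\eps$ on $[m,m+g(m)]$. One such rate is $\Omega_k(\eps,h,0)$ with $h(m):=m^2+\max_{l\leq m}g(l)$. Conversely, every such rate satisfies
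\begin{equation}\label{eq:rate}
\Omega_k(\eps,h,n)\leq n+\Phi\big(k,\eps,\lambda m.h(m+n)\big).
\end{equation}

For a nondecreasing $f:\N\to\N$ with $f(n)\geq n$, put
\[
f_0:=f,\qquad f_{d+1}(n):=f_d^{(n)}(n).
\]
These functions are nondecreasing, and $f_{d+1}(n)\geq f_d(n)\geq n$ for $n\geq1$. The successor function yields the functions $F_d$ from the introduction, with $F_2(n)=n2^n$. Every Kalm\'ar elementary function is eventually dominated by a fixed iterate of $F_2$, and every primitive recursive function by some $F_d$ (see \cite{Ros1984}).

On the level of finite sets, these hierarchies correspond to the Schreier families \cite{AlA1992}, which are closely related to the large sets of \cite{KeS1981}.

\begin{definition}
$\mathcal{S}_0$ consists of the singletons $\{p\}$ with $p\geq1$. The family $\mathcal{S}_{d+1}$ consists of the unions $S_1\cup\dots\cup S_q$ of sets in $\mathcal{S}_d$ with $\max S_l<\min S_{l+1}$ and $1\leq q\leq\min S_1$.
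\end{definition}

\begin{lemma}\label{lem:schreier}
Let $G$ be nondecreasing with $G(n)>n$ for $n\geq1$, and let $p\geq1$. If $S=\{p,G(p),\dots,G^{(t)}(p)\}$ and $\max S<G_d(p)$, then $S\in\mathcal{S}_d$.
\end{lemma}
\begin{proof}
For $d=0$ we have $S=\{p\}$. For $d+1$, cut $S$ at the points $G_d^{(l)}(p)$, $l<p$, all of which are iterates of $G$ at $p$. This gives at most $p$ nonempty pieces, and the induction hypothesis applies to each of them.
\end{proof}

\section{A rate of metastability for linear resolvents}\label{sec:upper}

We prove a statement about finitely many test vectors at once, restricted to intervals on which few operators are used. The splitting of a test vector into three parts is a form of the familiar energy increment argument (compare \cite{AGT2010,Tao2008}).

\begin{proposition}\label{pro:upper}
Let $(x_n)$ be an orbit of $k$ linear resolvents, let $h$ be a window function and put $c_k:=2^{4k+9}$. Let $\kappa:=2$ if all the resolvents are orthogonal projections and $\kappa:=0$ otherwise. For all integers $d\geq0$, $M\geq1$, $n\geq\max\{M,c_k\}$ and every finite family $\mathcal{W}$ of vectors with $\sum_{w\in\mathcal{W}}\norm{w}^2\leq M$, there is an $m\geq n$ such that:
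\begin{enumerate}
\item $h(m)\leq h_d^{(c_kM)}(n)$,
\item $\norm{x_m}^2-\lVert x_{h(m)}\rVert^2\leq1/M$,
\item $|\ip{x_s-x_t}{w}|\leq1$ whenever $w\in\mathcal{W}$, $m\leq s\leq t\leq h(m)$ and $|r[s,t)|\leq2d+\kappa$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $d$. For $d=0$, one of the numbers $m=h^{(l)}(n)$, $l<2M$, satisfies $\norm{x_m}^2-\lVert x_{h(m)}\rVert^2\leq1/(2M)$. Then (3) is trivial for $\kappa=0$ and follows from Lemma \ref{lem:two} for $\kappa=2$.

Assume the claim for $d$, and let $M,n,\mathcal{W}$ be given. Put $\theta:=2^{-k-3}$ and $B_i:=Id-T_i$. We have $\norm{B_i}\leq1$ by \eqref{eq:fne}, so Lemma \ref{lem:positive} applies to each of the operators
\[
C_J:=Id-\frac1k\sum_{i\in J}B_i^*B_i,\qquad\emptyset\neq J\subseteq\{1,\dots,k\}.
\]

\smallskip
\noindent\emph{Choice of two scales.} The quantity $\sum_{w\in\mathcal{W}}\sum_J\lVert C_J^Nw\rVert^2$ is nonincreasing in $N$ and lies in $[0,2^kM]$. Hence, for some $l<2^{3k+6}M$, it drops by at most $\theta^2$ between
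\[
N:=h_{d+1}^{(7l)}(n)\quad\text{and}\quad N':=h_{d+1}^{(7)}(N).
\]
Note that $N\geq\max\{M,c_k\}$ and $N'\leq h_{d+1}^{(c_kM)}(n)$. For each $w\in\mathcal{W}$ and each $J$, we have
\begin{equation}\label{eq:split}
w=\sum_{i\in J}y_{w,J,i}+\big(C_J^Nw-C_J^{N'}w\big)+C_J^{N'}w,\qquad
y_{w,J,i}:=\frac1kB_i^*B_i\sum_{a<N}C_J^aw,
\end{equation}
and the middle term has norm at most $\theta$ by Lemma \ref{lem:positive}, (1).

\smallskip
\noindent\emph{Choice of $m$.} The squared norms of the vectors $(k/\theta)y_{w,J,i}$ sum to at most $k2^k\theta^{-2}N^2M\leq c_kN^2M\leq N^4$. Apply the induction hypothesis to this family, with $N^4$ in place of both $M$ and $n$. We obtain an $m\geq N^4\geq n$ with
\[
h(m)\leq h_d^{(c_kN^4)}(N^4)\leq h_{d+1}(N^5)\leq R:=h_{d+1}^{(4)}(N).
\]
Here $R\geq N^{16}$ and $N'\geq R^8$, so (1) holds for $d+1$. The squared norm drops by at most $N^{-4}$ on $[m,h(m)]$, which gives (2). From now on, all indices lie in $[m,h(m)]$. The induction hypothesis further gives
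\begin{equation}\label{eq:few}
|\ip{x_s-x_t}{y_{w,J,i}}|\leq\theta/k\quad\text{if }|r[s,t)|\leq2d+\kappa.
\end{equation}

\smallskip
\noindent\emph{Two estimates.} Let $m\leq s<h(m)$ and $r(s)=i\in J$. Then $\norm{B_ix_s}\leq N^{-2}$ by \eqref{eq:fne}, and the same bound holds for $B_ix_{s+1}=T_iB_ix_s$. Therefore
\begin{equation}\label{eq:visit}
|\ip{x_s}{y_{w,J,i}}|,\;|\ip{x_{s+1}}{y_{w,J,i}}|\leq\frac{\sqrt M}{kN}\leq\frac{1}{k\sqrt N}\leq\frac\theta k.
\end{equation}
Next, let $v:=C_J^{N'}w$ and $i\in J$. Lemma \ref{lem:positive}, (2) gives $\norm{B_iv}^2\leq kM/N'$. As $\norm{T_i^*}\leq1$, we have $\norm{B_i^*v}^2\leq2\ip{B_iv}{v}$, and so
\[
\norm{B_i^*v}^4\leq4kM^2R^{-8}\leq(\theta/R)^4,
\]
where we used $4kM^2\theta^{-4}\leq N^5\leq R$. Summing $\ip{x_a-x_{a+1}}{v}=\ip{x_a}{B_{r(a)}^*v}$ over at most $R$ steps, we get
\begin{equation}\label{eq:slow}
|\ip{x_s-x_t}{C_J^{N'}w}|\leq\theta\quad\text{if }r[s,t)\subseteq J.
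\end{equation}

\smallskip
\noindent\emph{Minimal intervals.} Fix $w\in\mathcal{W}$ and let $[a,b]$ be minimal under inclusion with $r[a,b)=J$. We claim that
\begin{equation}\label{eq:minimal}
\Big|\sum_{i\in J}\ip{x_s}{y_{w,J,i}}\Big|\leq2\theta\quad\text{for }s\in\{a+1,b-1\}.
\end{equation}
For $b=a+1$, this follows from \eqref{eq:visit}. Otherwise, by minimality, $r(a)$ and $r(b-1)$ are distinct and neither belongs to $r[a+1,b-1)$. Provided that $|J|\leq2d+2+\kappa$, which we assume in \eqref{eq:minimal}, the estimate \eqref{eq:few} thus applies throughout $[a+1,b-1]$. Moreover, for each $i\in J$, the bound in \eqref{eq:visit} holds at some index in $[a+1,b-1]$. So every summand in \eqref{eq:minimal} has absolute value at most $2\theta/k$.

\smallskip
\noindent\emph{Proof of (3).} Let $\omega_j$ be the maximum of $|\ip{x_s-x_t}{w}|$ over all $s\leq t$ with $|r[s,t)|\leq j$, so that $\omega_0=0$. Suppose that $J=r[s,t)$ has $j$ elements, where $1\leq j\leq2d+2+\kappa$. Let $b$ be least with $r[s,b)=J$, and let $a'$ be greatest with $r[a',t)=J$. Then $b$ is the right endpoint of a minimal interval and $a'$ is the left endpoint of one. So \eqref{eq:minimal} holds at $b-1$ and at $a'+1$, and both indices lie in $[s,t]$. By \eqref{eq:split} and \eqref{eq:slow},
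\[
|\ip{x_{b-1}-x_{a'+1}}{w}|\leq4\theta+2\theta+\theta.
\]
The sets $r[s,b-1)$ and $r[a'+1,t)$ have fewer than $j$ elements. Hence $\omega_j\leq2\omega_{j-1}+7\theta$, and so $\omega_j\leq7\theta(2^j-1)<1$ for all $j\leq\min\{k,2d+2+\kappa\}$.
\end{proof}

\section{Orbits with long-lasting oscillation}\label{sec:lower}

Fix $d\geq0$ and put
\[
D:=40d+100,\qquad\Lambda(p):=2^{p^D}.
\]
Note that $p^D\leq2^p$ for $p\geq D^2$. We call a sequence $p_1<p_2<\cdots$ \emph{sparse} if $p_1\geq D^2$ and $p_{l+1}\geq2^{p_l}$ for all $l$. Throughout this section, $S=\{p_1,\dots,p_t\}$ is a sparse set in $\mathcal{S}_d$. We construct $2d+3$ projections and, for every $p\in S$, a product of them which reverses the sign of a vector $u_p$ up to an error of $5p^{-4}$. All the $u_p$ will be close to one unit vector.

\subsection{A tree of coordinates}

Unfolding the definition of $\mathcal{S}_d$ gives a tree whose nodes are intervals of $S$, each taken together with its depth. The root $S$ has depth $0$, and the nodes of depth $d$ are the singletons. A node $\sigma$ of depth less than $d$ is partitioned by its children, of which there are at most $\min\sigma$.

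For $p\in S$, put $K_p:=p^{8d+20}$, so that $K_p^5=p^D\leq2^p$. Let $V$ be the Euclidean space with orthonormal basis
\[
e_\sigma\ \ (\sigma\text{ a node}),\qquad a_p\ \ (p\in S),\qquad a_{p,j}\ \ (p\in S,\ 0\leq j\leq K_p^2).
\]
For a node $\sigma$ of depth less than $d$ and $\iota\in\{0,1\}$, define
\[
\eta_\sigma:=(\min\sigma)^{-3},\qquad
\nu_\sigma^\iota:=\sum_{\tau\text{ child of }\sigma}e_\tau-\iota\,\eta_\sigma e_\sigma.
\]
The first $2d$ of our subspaces are
\[
L_i^\iota:=\{x\in V\mid x\perp\nu_\sigma^\iota\text{ for all }\sigma\text{ of depth }i-1\},\qquad1\leq i\leq d,\ \iota\in\{0,1\}.
\]

Now fix $p\in S$. Let $\sigma_i$ be the node of depth $i$ that contains $p$, and write $e_i:=e_{\sigma_i}$. For $1\leq i\leq d$, write $\eta_i:=\eta_{\sigma_{i-1}}$. Let $o_i$ be the sum of the $e_\tau$ over the earlier siblings $\tau$ of $\sigma_i$, and let $g_i$ be the sum over the later siblings. Put
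\[
f_i^\iota:=\nu_{\sigma_{i-1}}^\iota-o_i=e_i+g_i-\iota\,\eta_ie_{i-1}.
\]
Finally, for $0\leq i\leq d$, let
\[
V_i:=\spn\{e_0,e_1,g_1,\dots,e_i,g_i\},\qquad u^{(i)}:=e_0+\sum_{l=1}^i3\eta_le_l,\qquad u_p:=u^{(d)}.
\]
We have $\norm{u_p}^2\leq1+9d\,p_1^{-6}$ and hence $\norm{u_p}\leq1.1$.

\subsection{Paths through the hyperplanes}

\begin{definition}
An \emph{$i$-step} is a segment from $x\in V_i$ to $y\in V_i$ for which there is a set $I\subseteq\{1,\dots,i\}\times\{0,1\}$ such that $x,y\perp f_l^\iota$ for all $(l,\iota)\in I$ and
\[
y-x=\delta e_i+\sum_{(l,\iota)\in I}\alpha_{l,\iota}f_l^\iota\quad\text{with }|\delta|,|\alpha_{l,\iota}|\leq2.
\]
\end{definition}

If an $i$-step is divided into $K$ equal pieces, then each piece is an $i$-step with the same $I$ and with coefficients of absolute value at most $2/K$.

\begin{lemma}\label{lem:path}
For $0\leq i\leq d$, there is a polygonal path from $u^{(i)}$ to $-u^{(i)}$ that consists of at most $p^{8i}$ many $i$-steps, and all of whose points $x$ satisfy $\norm{x}\leq\lVert u^{(i)}\rVert$ and $|\ip{x}{e_i}|\leq1$.
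\end{lemma}
\begin{proof}
For $i=0$, take the segment from $e_0$ to $-e_0$. Let $i\geq1$ and put $q:=\min\sigma_{i-1}\leq p$, $\eta:=\eta_i=q^{-3}$ and $\mu:=\norm{g_i}^2\leq q-1$. Divide every step of the path for $i-1$ into $2q^7$ equal pieces. Consider one piece, from $x$ to $y$, with its set $I$. Write $y-x=\delta e_{i-1}+\phi$, where $|\delta|\leq q^{-7}$ and $\phi$ is the sum over $I$. Put
\[
\beta:=\delta/\eta,\qquad\xi:=\ip{x}{e_{i-1}},\qquad\xi':=\ip{y}{e_{i-1}},
\]
so that $(\mu+1)|\beta|\leq\eta$ and $|\xi|,|\xi'|\leq1$. We replace the piece by the four segments joining
\[
x,\qquad x+\eta\xi e_i,\qquad y+(\eta\xi'+\mu\beta)e_i-\beta g_i,\qquad y+\mu\beta e_i-\beta g_i,\qquad y.
\]
The first and the third segment are parallel to $e_i$ and are $i$-steps with empty index set. The endpoints of the second are orthogonal to $f_i^1$. As $e_i,g_i\perp V_{i-1}$, they are also orthogonal to $f_l^\iota$ for $(l,\iota)\in I$. Their difference is
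\[
\phi-\beta f_i^1+\big(\eta(\xi'-\xi)+(\mu+1)\beta\big)e_i,
\]
so this is an $i$-step with index set $I\cup\{(i,1)\}$. The endpoints of the fourth segment are orthogonal to $f_i^0$, and their difference is $\beta f_i^0-(\mu+1)\beta e_i$. So this is an $i$-step with index set $\{(i,0)\}$.

Do this for every piece. Then add a first step from $u^{(i)}$ to $u^{(i-1)}$ and a last step from $-u^{(i-1)}$ to $-u^{(i)}$, both parallel to $e_i$. There are at most $8q^7p^{8(i-1)}+2\leq p^{8i}$ steps. Each vertex is the sum of a point of the old path and a vector orthogonal to $V_{i-1}$ of norm at most $3\eta$. As $\lVert u^{(i)}\rVert^2=\lVert u^{(i-1)}\rVert^2+9\eta^2$, the two bounds hold at the vertices, and by convexity along the whole path.
\end{proof}

\subsection{Following the paths by projections}

Write $K:=K_p$. Divide every step of the path for $i=d$ into $K$ equal pieces. This gives points $y_0=u_p,y_1,\dots,y_n=-u_p$ with $n\leq p^{8d}K\leq K^2$. We lift them to a sphere by
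\[
v_j:=y_j+\rho_ja_p+K^{-1}a_{p,j},\qquad\rho_j:=\sqrt{\norm{u_p}^2+p^{-8}-\norm{y_j}^2}\geq p^{-4}.
\]
All the $v_j$ have the same norm, which is at most $2$. We have $\norm{y_j-y_{j-1}}\leq2.2/K$ and hence $|\rho_j-\rho_{j-1}|\leq p^4\norm{u_p}\norm{y_j-y_{j-1}}\leq2.5p^4/K$. Therefore
\begin{equation}\label{eq:lift}
\norm{v_j-v_{j-1}}\leq3p^4/K,\qquad\norm{v_0-u_p}\leq2p^{-4},\qquad\norm{v_n+u_p}\leq2p^{-4}.
\end{equation}

Let $U_p$ be the span of the leaf vector $e_d$, of $a_p$ and of all $a_{p,j}$. Let $O_p$ be the span of all $U_{p'}$ with $p'<p$ and all $e_\tau$ with $\max\tau<p$. Then $O_p$ contains the $o_i$ and is orthogonal to $U_p$ and to all $v_j$. Put $z_j:=P_{U_p}v_j$, so that $p^{-4}\leq\norm{z_j}\leq2$. For $1\leq j\leq n$, define the following subspaces of $V$:
\[
Y_{p,j}:=(O_p+U_p)^\perp+\spn\{z_j,\dots,z_n\},\qquad
Z_{p,j}:=(O_p+U_p)^\perp+\spn\{z_1,\dots,z_j\}.
\]
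Both contain $v_j$ and are orthogonal to $O_p$.

\begin{lemma}\label{lem:certificate}
For $1\leq j\leq n$, there are $s\leq2d+2$ subspaces $E_1,\dots,E_s$ among $Y_{p,j}$, $Z_{p,j}$ and the $L_i^\iota$, and vectors $\psi_b\in V$ with $\psi_b\perp E_b$, such that
\[
\operatorname{dist}(v_j,E_b)\leq K^{-14},\qquad\sum_b\norm{\psi_b}\leq K^3,\qquad
\Big\lVert v_{j-1}-v_j-\sum_b\psi_b\Big\rVert\leq\frac{9p^{12}}{2K^2}.
\]
\end{lemma}
\begin{proof}
Let $I$ be the index set of the step from $y_{j-1}$ to $y_j$. We take $Y_{p,j}$, $Z_{p,j}$ and the $L_i^\iota$ with $(i,\iota)\in I$.

For the distances, let $(i,\iota)\in I$. The vectors $\nu_\sigma^\iota$ with $\sigma$ of depth $i-1$ are mutually orthogonal and have norm at least $1$. For $\sigma=\sigma_{i-1}$, we have $v_j\perp f_i^\iota+o_i=\nu_\sigma^\iota$. For any other $\sigma$, the coordinates of $v_j$ at the children of $\sigma$ vanish, so $\ip{v_j}{\nu_\sigma^\iota}=-\iota\eta_\sigma\ip{v_j}{e_\sigma}$. This can be nonzero only if $\min\sigma>p$. In that case $\min\sigma\geq2^p\geq K^5$ and $\eta_\sigma\leq K^{-15}$. Hence $\operatorname{dist}(v_j,L_i^\iota)\leq K^{-15}\norm{v_j}\leq K^{-14}$.

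By the definition of a $d$-step, we can write
\[
v_{j-1}-v_j=\zeta+\sum_{(i,\iota)\in I}\alpha_{i,\iota}f_i^\iota
\quad\text{with }\zeta\in U_p,\ \norm{\zeta}\leq1,\ |\alpha_{i,\iota}|\leq2/K.
\]
In the sum, substitute $f_i^\iota=\nu_{\sigma_{i-1}}^\iota-o_i$. Here $\nu_{\sigma_{i-1}}^\iota\perp L_i^\iota$ and $o_i\perp Y_{p,j}$, and the norms of all resulting terms add up to at most $8dp/K\leq1$.

It remains to treat $\zeta$. As $v_j\perp f_i^\iota$ for $(i,\iota)\in I$ and $\norm{v_{j-1}}=\norm{v_j}$, we have
\[
\ip{\zeta}{z_j}=\ip{\zeta}{v_j}=\ip{v_{j-1}-v_j}{v_j}=-\tfrac12\norm{v_{j-1}-v_j}^2.
\]
By \eqref{eq:lift} and $\norm{z_j}\geq p^{-4}$, the component of $\zeta$ along $z_j$ has norm at most $9p^{12}/(2K^2)$. This is the error term of the lemma. Let $\zeta_0\perp z_j$ be the other component and put
\[
\zeta_1:=K\sum_{l=j+1}^n\ip{\zeta_0}{z_l}\,a_{p,l}.
\]
Then $\ip{\zeta_1}{z_l}$ equals $0$ for $l\leq j$ and $\ip{\zeta_0}{z_l}$ for $l>j$. Thus $\zeta_1\perp Z_{p,j}$ and $\zeta_0-\zeta_1\perp Y_{p,j}$. Since $\norm{\zeta_1}\leq2K\sqrt n\leq2K^2$, the norms of all terms add up to at most $4K^2+2\leq K^3$.
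\end{proof}

By a \emph{word} $W$ we mean a finite product of the given projections, and $|W|$ is its number of factors.

\begin{proposition}\label{pro:words}
There are $2d+3$ orthogonal projections on $V\oplus V$, one of which is $P_V$, and for each $p\in S$ a word $W_p$ in them such that
\[
W_pV\subseteq V,\qquad3|W_p|\leq\Lambda(p),\qquad\norm{W_pu_p+u_p}\leq5p^{-4}.
\]
\end{proposition}
\begin{proof}
For $p<p'$, we have $O_p+U_p\subseteq O_{p'}$. Hence the spaces $Y_{p,j}$ form one decreasing chain when ordered by increasing $p$ and then by increasing $j$. The spaces $Z_{p,j}$ do so when ordered by increasing $p$ and then by decreasing $j$. Apply Lemma \ref{lem:chain} to both chains, with $R_l=K_p^{15}$ for the members belonging to $p$. This gives two projections $P$ and $P'$. Our $2d+3$ projections are $P_V$, $P$, $P'$ and those onto the subspaces $L_i^\iota\subseteq V$.

Fix $p$ and $j$, and let $C$ be the symmetric product from Lemma \ref{lem:cyclic} for the subspaces $E_1,\dots,E_s$ of Lemma \ref{lem:certificate}. Put $N:=K^{11}$. As $2s\leq K$, the product $C^N$ has at most $K^{12}$ factors. Each of them moves $v_j$ by at most $K^{-14}$, so $\lVert C^Nv_j-v_j\rVert\leq K^{-2}$. Further, $\sum_b\lVert C^N\psi_b\rVert\leq K^{-5}K^3=K^{-2}$ by Lemma \ref{lem:cyclic}.

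In $C^N$, replace each projection onto $Y_{p,j}$ or $Z_{p,j}$ by the power of $P_VP$ or $P_VP'$ that approximates it. The resulting word $W_{p,j}$ maps $V$ into $V$, and $\lVert W_{p,j}v_{j-1}-C^Nv_{j-1}\rVert\leq2K^{12}K^{-15}\leq K^{-2}$. Altogether,
\[
\norm{W_{p,j}v_{j-1}-v_j}\leq\big(\tfrac92p^{12}+3\big)K^{-2}\leq5p^{12}K^{-2}.
\]
Let $W_p:=W_{p,n}\cdots W_{p,1}$. Then $\norm{W_pv_0-v_n}\leq5p^{8d+12}/K=5p^{-8}$, and \eqref{eq:lift} yields $\norm{W_pu_p+u_p}\leq5p^{-4}$.

Each chain has at most $pK^2\leq K^3$ members belonging to elements $p'\leq p$ of $S$. So the exponents from Lemma \ref{lem:chain} that occur in $W_p$ are at most $K^{30K^3}$, and
\[
3|W_p|\leq6K^{14+30K^3}\leq2^{K^5}=\Lambda(p).\qedhere
\]
\end{proof}

\subsection{Timing the oscillations}

\begin{proposition}\label{pro:lower}
Let $p_1<\dots<p_{t+1}$ be sparse with $S=\{p_1,\dots,p_t\}\in\mathcal{S}_d$, and let $h$ be a window function with
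\begin{equation}\label{eq:timing}
h^{(p_l^2)}(\Lambda(p_l))\geq\Lambda(p_{l+1})\quad\text{for }1\leq l\leq t.
\end{equation}
Then there is an orbit of $2d+3$ orthogonal projections on a Euclidean space, with $\norm{x_0}=1$, such that every interval $[m,h(m)]$ with $\Lambda(p_1)\leq m\leq\Lambda(p_{t+1})$ contains indices $a,b$ with
\[
\norm{x_a-x_0}\leq1/p_1\quad\text{and}\quad\norm{x_b+x_0}\leq1/p_1.
\]
In particular, $\ip{x_a-x_b}{x_0}\geq3/2$.
\end{proposition}
\begin{proof}
Use the projections of Proposition \ref{pro:words}, and let $x_0:=e_0$ be the basis vector of the root. Consider the times $n_s:=h^{(s)}(\Lambda(p_1))$, up to and including the first one that is at least $\Lambda(p_{t+1})$. To $n_s$ assign the largest $p\in S$ with $\Lambda(p)\leq n_s$. By \eqref{eq:timing}, each $p$ is assigned at most $p^2+1$ times.

If $p$ is assigned to $n_s$, apply $W_p$ between the times $n_s-|W_p|$ and $n_s$, and once more between $n_s$ and $n_s+|W_p|$. These periods do not overlap, since $|W_p|\leq n_s/3$ and $n_{s+1}\geq2n_s$. At all other times apply $P_V$, which then fixes the current point.

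We compare the orbit with a reference vector, which is $x_0$ at first and $\pm u_p$ while $W_p$ is in use. An application of $W_p$ reverses the sign of the reference vector and increases the error by at most $5p^{-4}$. As $\sum_{p\in S}p^{-2}\leq2p_1^{-2}$, these increases add up to at most
\[
\sum_{p\in S}10(p^2+1)p^{-4}\leq22p_1^{-2}.
\]
A change of the reference vector increases the error by at most the distance between the two vectors. If $\tau$ is a child of $\sigma$, then $\ip{u_p}{e_\tau}$ equals $3\eta_\sigma$ for $p$ in the interval $\tau$ and $0$ otherwise. So any polygon $x_0,u_p,u_{p'},\dots,x_0$ with $p<p'<\cdots$ has length at most
\[
\sum_{\sigma\text{ of depth}<d}6\eta_\sigma\min\sigma\leq6d\sum_{p\in S}p^{-2}\leq12d\,p_1^{-2}.
\]
Since $22+12d\leq p_1$, the orbit is within $1/p_1$ of $-x_0$ at the times $n_s$, and within $1/p_1$ of $x_0$ at the times $n_s\pm|W_p|$.

Given $m$, let $s$ be least with $n_s\geq m$. Then $n_s\in[m,h(m)]$, as $h$ is nondecreasing. If this interval does not contain $n_s-|W_p|$, then $m>2n_s/3$. In that case $h(m)\geq2m>n_s+|W_p|$, so it contains $n_s+|W_p|$.
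\end{proof}

\section{Complexity and unprovability theorems}\label{sec:main}

\subsection{The growth of the optimal rate}

Write $\ell(n):=\lfloor\log_2\log_2n\rfloor$. The orbits in the lower bounds below are Euclidean and have $w=x_0$, so item (3) includes \eqref{eq:intro}.

\begin{theorem}\label{thm:main}
Let $k\geq1$ and $0<\eps\leq1$, and put $j:=\lceil k/2\rceil$ and $c:=2^{4k+9}\lceil\eps^{-2}\rceil$. Let $h$ be a window function and $n\geq c$.
\begin{enumerate}
\item We have $\Omega_k(\eps,h,n)\leq h_{j-1}^{(c)}(n)$. For orbits of $k$ arbitrary linear resolvents, the corresponding bound holds with $h_j$ in place of $h_{j-1}$.
\end{enumerate}
Assume in addition that $k\geq3$ and $\ell(n)\geq(20k+40)^2$.
\begin{enumerate}
\item[(2)] If $h(m)\geq2^m$ for all $m$, then $\Omega_k(\eps,h,n)\geq h_{j-1}(\ell(n))$.
\item[(3)] We have $F_j(\ell(n))\leq\Omega_k(\eps,\sqr,n)\leq F_j^{(2c)}(n)$.
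\end{enumerate}
\end{theorem}
\begin{proof}
For (1), apply Proposition \ref{pro:upper} with $\mathcal{W}=\{w/\eps\}$ and $M=\lceil\eps^{-2}\rceil$. Take $d=j-1$ for projections and $d=j$ in general, so that $2d+\kappa\geq k$.

The upper bound in (3) follows once we know that $\sqr_d\leq F_{d+1}^{(2)}$ for $d\geq1$. For $d=1$, this says $m^{2^m}\leq F_2(F_2(m))$. The induction step is
\[
\sqr_{d+1}(m)\leq F_{d+1}^{(2m)}(m)\leq F_{d+2}(2m)\leq F_{d+2}^{(2)}(m).
\]

For the lower bounds, put $d:=j-2$. Then $2d+3\leq k$ and $D\leq20k+40$. Let $G:=h_1$ in (2), and let $G:=F_2$ and $h:=\sqr$ in (3). In both cases, $G(p)\geq2^p$ for $p\geq1$, and the claimed lower bound is $G_d(\ell(n))$. Put $p_1:=\ell(n)$ and $p_{l+1}:=G(p_l)$, and choose $t$ with $p_{t+1}=G_d(p_1)$. This sequence is sparse, and $\{p_1,\dots,p_t\}\in\mathcal{S}_d$ by Lemma \ref{lem:schreier}. To check \eqref{eq:timing}, let $p\geq D^2$. In (2), we have
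\[
h^{(p^2)}(\Lambda(p))\geq h^{(p+2)}(p)\geq2^{2^{G(p)}}\geq\Lambda(G(p)),
\]
and in (3), we have
\[
\log_2\sqr^{(p^2)}(\Lambda(p))=2^{p^2}p^D\geq(p2^p)^D=\log_2\Lambda(G(p)).
\]
By Proposition \ref{pro:lower}, there is an orbit for which no $m\in[\Lambda(p_1),\Lambda(p_{t+1})]$ is $(\eps,h)$-stable with $w=x_0$. Since $\Lambda(p_1)\leq2^{2^{p_1}}\leq n$, it follows that $\Omega_k(\eps,h,n)>\Lambda(p_{t+1})\geq G_d(p_1)$.
\end{proof}

\begin{corollary}\label{cor:tame}
\begin{enumerate}
\item The weak convergence of unrestricted products of linear resolvents has a uniform rate of metastability that is definable in $T_1$. For each fixed $k$, this rate is primitive recursive in the sense of Kleene.
\item For $k\geq5$, the function $\Omega_k(1,\sqr,\cdot)$ is not eventually bounded by any fixed iterate of $F_{\lceil k/2\rceil-1}$. In particular, it has no elementary bound.
\item The function $k\mapsto\Omega_k(1,\sqr,k)$ eventually dominates every primitive recursive function. Hence no uniform rate of metastability $\Phi(k,\eps,g)$ is primitive recursive in the sense of Kleene, even for orthogonal projections on Euclidean spaces and $\eps=1$.
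\end{enumerate}
\end{corollary}
\begin{proof}
For (1), use Theorem \ref{thm:main}, (1) and the translation in Section \ref{sec:meta}. The map $(d,h)\mapsto h_d$ is defined by one recursion at type $1$, and for fixed $d$ it is primitive recursive in $h$.

For (2), let $j=\lceil k/2\rceil\geq3$. A bound $F_{j-1}^{(a)}$, evaluated at $n=2^{2^p}$, would give $F_{j-1}^{(p)}(p)=F_j(p)\leq F_{j-1}^{(a+2)}(p)$ for all large $p$. This is false for $p>a+2$.

For (3), let $f$ be primitive recursive and, without loss of generality, nondecreasing. Choose $j\geq2$ with $F_j(p)>f(2^{2^{p+1}})$ for all large $p$. For all large $k$, we get
\[
\Omega_k(1,\sqr,k)\geq\Omega_{2j}(1,\sqr,k)\geq F_j(\ell(k))>f(k).
\]
The last claim follows from \eqref{eq:rate}, as our examples are Euclidean.
\end{proof}

\begin{remark}
For $k\leq2$, the rate in Theorem \ref{thm:main} iterates $h$ only $O(\eps^{-2})$ times. For $k=3$, no fixed number of iterations suffices, since $h_1(\ell(n))\geq h^{(\ell(n)-3)}(n)$ if $h(m)\geq2^m$. The lower bounds also apply to every extension of the Amemiya--Ando theorem that includes orthogonal projections, such as that to Banach spaces in \cite{DKR1991}. For general linear resolvents, our upper and lower bounds differ by one level.
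\end{remark}

\subsection{The logical strength of the Amemiya--Ando theorem}

We work in the subsystems $\RCA$ and $\WKL$ of second-order arithmetic \cite{Sim2009}, with separable Hilbert spaces and bounded operators coded as usual \cite{AS2006,Sim2009}. An orthogonal projection is given as a self-adjoint idempotent operator. Consider the following principles, none of which asserts the existence of a limit.
\begin{itemize}
\item $\mathrm{AA}$: For every orbit of finitely many orthogonal projections, every $w$ and every $\eps>0$, there is an $m$ with $|\ip{x_s-x_t}{w}|\leq\eps$ for all $s,t\geq m$.
\item $\mathrm{UAA}$: For all $k,n$, all $\eps>0$ and all window functions $h$, there is an $N$ as in the definition of $\Omega_k(\eps,h,n)$.
\item $\WO$: There is no infinite descending sequence of ordinals below $\omega^\omega$.
\end{itemize}

\begin{theorem}[\cite{KY2016}, see also \cite{Pel2016}]\label{thm:ky}
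Over $\RCA$, the principle $\WO$ is equivalent to the statement that for every strictly increasing $f$, the relativized Ackermann function, given by $A^f_0:=f$ and $A^f_{d+1}(n):=(A^f_d)^{(n+1)}(1)$, is total in $d$ and $n$.
\end{theorem}

If $f(n)>n$ for all $n$, induction on $d$ gives $A^f_d\leq f_{2d}$ and $f_d\leq A^f_{2d}$ on arguments $n\geq2$. These comparisons, monotonicity in $f$ and $n$, and Lemma \ref{lem:schreier} are all available in $\RCA$, where a value that does not exist counts as infinite. Indeed, one may truncate all values at a given bound, and the truncated hierarchies are primitive recursive in $f$. So $\WO$ is equivalent to the existence of all values $f_d(n)$ for all strictly increasing $f$ with $f(n)\geq4^n$.

\begin{theorem}\label{thm:rm}
$\RCA$ proves $\WO\leftrightarrow\mathrm{UAA}$ and $\mathrm{UAA}\rightarrow\mathrm{AA}$. Over $\WKL$, all three principles are equivalent. In particular, $\mathrm{AA}$ is not provable in $\WKL$.
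\end{theorem}
\begin{proof}
\emph{$\WO\Rightarrow\mathrm{UAA}$.} After enlarging $h$, we may assume that all values $h_d(n)$ exist. Then the function $(d,n)\mapsto h_d(n)$ exists by recursive comprehension. Fix an orbit. For given $d$, restrict the statement of Proposition \ref{pro:upper} to families $\mathcal{W}$ from the countable dense set with $\sum_w\norm{w}^2<M$. The restricted statement is $\Pi^0_1$, because the search for $m$ is bounded. It implies the unrestricted statement: a counterexample is witnessed by finitely many strict inequalities, which persist when the family is slightly shrunk and approximated. The base case and the induction step use only finite sums and products of the given operators, finite pigeonhole arguments and inductions on $\Pi^0_1$ statements. So Proposition \ref{pro:upper} follows by $\Pi^0_1$-induction on $d$. Its bound does not depend on the orbit, which gives $\mathrm{UAA}$.

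\smallskip
\noindent\emph{$\mathrm{UAA}\Rightarrow\mathrm{AA}$.} Suppose that $\mathrm{AA}$ fails for some orbit, some $\eps$ and some $w$, where we may take $\norm{w}\leq1$. The condition $|\ip{x_s-x_t}{w}|>\eps$ is $\Sigma^0_1$. Searching for witnesses $s,t\geq m$ thus defines a window function $h$ for which no $m$ is $(\eps,h)$-stable.

\smallskip
\noindent\emph{$\mathrm{UAA}\Rightarrow\WO$.} Suppose that $\WO$ fails. Then there are a strictly increasing $G$ with $G(n)\geq4^n$ and numbers $d,p_1$ such that $G_d(p_1)$ does not exist. We may enlarge $p_1$ to ensure $p_1\geq D^2$. The infinite sequence $p_{l+1}:=G(p_l)$ is sparse, and $\{p_1,\dots,p_t\}\in\mathcal{S}_d$ for every $t$ by Lemma \ref{lem:schreier}. The window function $h:=\Lambda\circ G$ satisfies \eqref{eq:timing}. The proof of Proposition \ref{pro:lower} is a finite computation in linear algebra, and all its subspaces are given by explicit linearly independent spanning vectors or normal vectors. So it can be carried out in $\RCA$. With $k:=2d+3$, it yields for every $t$ an orbit that has no $(1,h)$-stable number in $[\Lambda(p_1),\Lambda(p_{t+1})]$. This refutes $\mathrm{UAA}$.

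\smallskip
\noindent\emph{$\mathrm{AA}\Rightarrow\WO$ in $\WKL$.} Suppose again that $\WO$ fails, and keep $k,h,p_1$. Let $\Sigma$ be the set of words in the letters $1,\dots,k$, and let $U^*$ be the reversal of $U\in\Sigma$. On pairs $(r,\varphi)$ in the compact space $\{1,\dots,k\}^\N\times[-1,1]^\Sigma$, impose the following countably many closed conditions:
\begin{enumerate}
\item[(a)] $\varphi$ is $1$ on the empty word, $\varphi(U^*)=\varphi(U)$, and $\varphi(UiiU')=\varphi(UiU')$ for every letter $i$;
\item[(b)] $\sum_{a,b}\lambda_a\lambda_b\varphi(U_a^*U_b)\geq0$ for all finite families of words $U_a$ and rationals $\lambda_a$;
\item[(c)] for each $m\geq\Lambda(p_1)$, the numbers $\varphi(r(s-1)\cdots r(0))$ with $s\in[m,h(m)]$ form a set of diameter at least $3/2$.
\end{enumerate}
Any finitely many of them are satisfied by one of the orbits above, with $\varphi(U):=\ip{Ux_0}{x_0}$. By the Heine--Borel theorem, which $\WKL$ proves for this space \cite[Section IV.1]{Sim2009}, some pair $(r,\varphi)$ satisfies them all. Now $\ip{U}{U'}:=\varphi(U^*U')$ defines a semi-inner product on the rational span of $\Sigma$, and hence a separable Hilbert space. Left multiplication by a letter is self-adjoint and idempotent by (a), so it is contractive and defines an orthogonal projection. By (c), the orbit of the empty word under $r$ violates $\mathrm{AA}$.

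\smallskip
Finally, the provably total functions of $\WKL$ are primitive recursive \cite[Section IX.3]{Sim2009}. By Theorem \ref{thm:ky}, it therefore does not prove $\WO$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlA1992} D.E. Alspach and S. Argyros. Complexity of weakly null sequences. \emph{Dissertationes Math.} 321, 1992.

\bibitem{AA1965} I. Amemiya and T. Ando. Convergence of random products of contractions in Hilbert space. \emph{Acta Sci. Math. (Szeged)} 26:239--244, 1965.

\bibitem{AGT2010} J. Avigad, P. Gerhardy and H. Towsner. Local stability of ergodic averages. \emph{Trans. Amer. Math. Soc.} 362:261--288, 2010.

\bibitem{AI2013} J. Avigad and J. Iovino. Ultraproducts and metastability. \emph{New York J. Math.} 19:713--727, 2013.

\bibitem{AS2006} J. Avigad and K. Simic. Fundamental notions of analysis in subsystems of second-order arithmetic. \emph{Ann. Pure Appl. Logic} 139:138--184, 2006.

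\bibitem{Bau1995} H.H. Bauschke. A norm convergence result on random products of relaxed projections in Hilbert space. \emph{Trans. Amer. Math. Soc.} 347:1365--1373, 1995.

\bibitem{BC2017} H.H. Bauschke and P.L. Combettes. \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}. 2nd edition, Springer, 2017.

\bibitem{DKR1991} J. Dye, M.A. Khamsi and S. Reich. Random products of contractions in Banach spaces. \emph{Trans. Amer. Math. Soc.} 325:87--99, 1991.

\bibitem{FLP2019} F. Ferreira, L. Leu\c{s}tean and P. Pinto. On the removal of weak compactness arguments in proof mining. \emph{Adv. Math.} 354:106728, 2019.

\bibitem{GeK2008} P. Gerhardy and U. Kohlenbach. General logical metatheorems for functional analysis. \emph{Trans. Amer. Math. Soc.} 360:2615--2660, 2008.

\bibitem{GT2023} C.S. G\"unt\"urk and N.T. Thao. Unrestricted (random) products of projections in Hilbert space: regularity, absolute convergence of trajectories and statistics of displacements. \emph{Pure Appl. Funct. Anal.} 8:519--532, 2023.

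\bibitem{KeS1981} J. Ketonen and R. Solovay. Rapidly growing Ramsey functions. \emph{Ann. of Math.} 113:267--314, 1981.

\bibitem{Koh2005} U. Kohlenbach. Some logical metatheorems with applications in functional analysis. \emph{Trans. Amer. Math. Soc.} 357:89--128, 2005.

\bibitem{Koh2008} U. Kohlenbach. \emph{Applied Proof Theory: Proof Interpretations and their Use in Mathematics}. Springer, 2008.

\bibitem{Koh2012} U. Kohlenbach. A uniform quantitative form of sequential weak compactness and Baillon's nonlinear ergodic theorem. \emph{Commun. Contemp. Math.} 14, 2012.

\bibitem{Koh2020} U. Kohlenbach. Local formalizations in nonlinear analysis and related areas and proof-theoretic tameness. In \emph{Kreisel's Interests: On the Foundations of Logic and Mathematics}, College Publications, 2020.

\bibitem{KS2014} U. Kohlenbach and P. Safarik. Fluctuations, effective learnability and metastability in analysis. \emph{Ann. Pure Appl. Logic} 165:266--304, 2014.

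\bibitem{KS2021} U. Kohlenbach and A. Sipo\c{s}. The finitary content of sunny nonexpansive retractions. \emph{Commun. Contemp. Math.} 23, 2021. arXiv:1812.04940.

\bibitem{KM2014} E. Kopeck\'a and V. M\"uller. A product of three projections. \emph{Studia Math.} 223:175--186, 2014.

\bibitem{KP2017} E. Kopeck\'a and A. Paszkiewicz. Strange products of projections. \emph{Israel J. Math.} 219:271--286, 2017.

\bibitem{KR2004} E. Kopeck\'a and S. Reich. A note on the von Neumann alternating projections algorithm. \emph{J. Nonlinear Convex Anal.} 5:379--386, 2004.

\bibitem{KY2016} A.P. Kreuzer and K. Yokoyama. On principles between $\Sigma_1$- and $\Sigma_2$-induction, and monotone enumerations. \emph{J. Math. Log.} 16, 2016. arXiv:1306.1936.

\bibitem{Pas2012} A. Paszkiewicz. The Amemiya--Ando conjecture falls. arXiv:1203.3354, 2012.

\bibitem{Pel2016} F. Pelupessy. Reverse mathematics of the relativised fast growing hierarchy. arXiv:1608.05160, 2016.

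\bibitem{Pin2023} P. Pinto. On the finitary content of Dykstra's cyclic projections algorithm. arXiv:2306.09791, 2023.

\bibitem{Pis2022} N. Pischke. Logical metatheorems for accretive and (generalized) monotone set-valued operators. arXiv:2205.01788, 2022.

\bibitem{RZ2022} S. Reich and R. Zalas. Polynomial estimates for the method of cyclic projections in Hilbert spaces. arXiv:2205.13843, 2022.

\bibitem{Ros1984} H.E. Rose. \emph{Subrecursion: Functions and Hierarchies}. Oxford University Press, 1984.

\bibitem{Sim1988} S.G. Simpson. Ordinal numbers and the Hilbert basis theorem. \emph{J. Symbolic Logic} 53:961--974, 1988.

\bibitem{Sim2009} S.G. Simpson. \emph{Subsystems of Second Order Arithmetic}. 2nd edition, Cambridge University Press, 2009.

\bibitem{Tao2008} T. Tao. Norm convergence of multiple ergodic averages for commuting transformations. \emph{Ergodic Theory Dynam. Systems} 28:657--688, 2008.

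\end{thebibliography}

\end{document}
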